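\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\hF}{\widehat{F}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Configuration spaces by homogenization]{Configuration Spaces of Finite
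Representation Type Algebras by Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite-dimensional $\bC$-algebra of finite representation type has a
configuration space, cut out by one equation $\hF_M=1$ for each indecomposable
module. Arkani-Hamed, Frost, Plamondon, Salvatori and Thomas proved that these
equations generate a prime ideal, that they admit an explicit rational
parametrization, and that they define an open subset of the toric variety of the
$g$-vector fan. We give a short, direct proof of this theorem. The equations
allow any polynomial to be made homogeneous, and the homogeneous polynomials are
described by the lattice points in the dilates of one polytope. The only
substantial input from representation theory is the existence of almost split
sequences.
\end{abstract}

\maketitle

\section{Introduction}

Each finite-dimensional $\bC$-algebra $\Lambda$ of finite representation type
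determines an affine scheme $\tM_\Lambda$, introduced by Arkani-Hamed, Frost,
Plamondon, Salvatori and Thomas \cite{AFPST}. Their main theorem says that
$\tM_\Lambda$ is an irreducible variety, describes its coordinate ring by explicit
rational functions, and embeds it as an open subset of a toric variety. The
purpose of this paper is to show that all three statements can be read off from
the defining equations.

The earliest of these spaces, in Dynkin type $A$, come from the work of Koba and
Nielsen on string amplitudes \cite{KN}. They reappear in Brown's study of
$\cM_{0,n}$ \cite{Brown}, and Arkani-Hamed, He and Lam extended them to all Dynkin
types \cite{AHL}. The smallest case already shows our method. In type $A_1$ there
is one equation,
\[
u+u'=1.
\]
Multiplying the terms of a polynomial by powers of $u+u'$ makes it homogeneous
without changing its class modulo this equation. So the functions on $\tM_{A_1}$
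are the ratios $p(u,u')/(u+u')^k$ with $p$ homogeneous of degree $k$, and
$\tM_{A_1}$ is $\mathbb P^1$ with a point removed. For a general algebra there is
one grading for each equation, and the same argument applies.

\subsection{Summary of main results}
Suppose that $\Lambda$ has $n$ simple modules. There is a variable $u_X$ for each
indecomposable $2$-term complex of projectives $X$. For each indecomposable
module $M$ there are polynomials $F_M\in\bZ[y_1,\dots,y_n]$ and
$\hF_M\in\bZ[u_X]$, and $\tM_\Lambda$ is defined by the equations $\hF_M=1$.
Put $F=\prod_M F_M$. The definitions are recalled in
Section~\ref{sec:background}. We prove the following statements, which make up
\cite[Theorems 9.2 and 9.4]{AFPST}.

\begin{enumerate}
\item The $\hF_M-1$ generate a prime ideal, and $\tM_\Lambda$ is irreducible of
dimension $n$. Its coordinate ring is isomorphic, by $u_X\mapsto v_X$, to the
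subring of $\bC(y_1,\dots,y_n)$ generated by the rational functions $v_X$ of
\eqref{eq:v} (Theorem~\ref{thm:ring}).
\item Let $X_\Lambda$ be the toric variety of the $g$-vector fan. Then
$\tM_\Lambda$ is isomorphic to the affine open subset $F\neq0$ of $X_\Lambda$. The
locus $\cM_\Lambda$ where no $u_X$ vanishes is the intersection of this subset
with the dense torus (Theorem~\ref{thm:toric}).
\end{enumerate}

\noindent
Statement (1) needs only a monomial change of variables (Lemma~\ref{lem:coords})
followed by homogenization. This produces a polytope $\Delta$, given by one
inequality for each $u_X$. For (2) it remains to identify the normal fan of
$\Delta$, which takes two elementary lemmas.

Beyond basic facts about modules and polytopes, we quote three standard results:
the existence of almost split sequences, the identity $F_{M\oplus N}=F_MF_N$, and
the description of a projective toric variety as a $\Proj$. No result of
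\cite{AFPST} is assumed. The other topics of that paper (boundary divisors,
non-negative parts, functoriality and dilogarithms) are not treated here.

\subsection{Relation to earlier work}
The proof of (1) in \cite{AFPST} first inverts the $u_X$, and then restores the
divisors $u_X=0$ by induction on $n$. It identifies these divisors by Jasso
reduction, and it also uses the $u$-equations, Fei's results on $F$-polynomials
\cite{FeiI,FeiII}, and a dimension argument in commutative algebra. The proof of
(2) there uses in addition a tropical description of the $v_X$ by generic
presentations, a theorem from \cite{AHIKM} on Newton polytopes, and very
ampleness. None of these steps is needed below.

Our starting point is nevertheless taken from \cite{AFPST}. The factorization
\eqref{eq:factor}, the non-negativity in \eqref{eq:slack}, and the grading that
makes the $\hF_M$ homogeneous are all found there. Lemma~\ref{lem:coords}
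repackages the dual bases of \cite[Sections 4--6]{AFPST}, which go back to
Auslander \cite{Auslander}. What we add is that the grading can be used
\emph{without inverting the $u_X$}, and that it then gives the toric embedding as
well as primality.

Homogenization itself is classical, and we claim no novelty for it. Rings of
fractions attached to a Newton polytope were used for stringy integrals in
\cite[Section 10]{Stringy}. Calvo Cortes and Telen \cite{CT} study equations of
the same shape in the Cox coordinates of a smooth projective toric variety; we
cite their preprint from memory and have not compared the details. The $u_X$ are
not Cox coordinates in general, since non-rigid objects give variables but no rays.

It is known that the $g$-vector fan is a unimodular fan \cite{AIR,DIJ} and that it
is the normal fan of the Newton polytope of $F$ \cite{BCDMTY,FeiII,AHIKM}. We
recover both facts while studying the inequalities of $\Delta$, which are in the
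spirit of \cite{ABHY,BCDMTY,PPPP}. The submodule in Lemma~\ref{lem:trace} is the
usual torsion submodule of $\tau$-tilting theory \cite{AIR}, and the uniqueness of
the submodule at a vertex is due to Baumann, Kamnitzer and Tingley \cite{BKT}.

\section{Algebra background}\label{sec:background}

Throughout, $\Lambda$ is a basic finite-dimensional $\bC$-algebra of finite
representation type, and modules are finite-dimensional right modules. For
$1\le i\le n$, let $S_i$ be the simple modules, with projective covers $P_i$ and
injective envelopes $I_i$. Let $\ind\Lambda$ be the finite set of indecomposable
modules up to isomorphism. We abbreviate $\dim\Hom$ to $\hom$. The dimension
vector $d(M)\in\bZ^n$ has entries $\hom(P_i,M)$, and $\langle-,-\rangle$ is the
standard pairing on $\bR^n$.

\subsection{Almost split morphisms}
Every $N\in\ind\Lambda$ has an exact sequence $0\to\tau N\to E_N\to N$ such that,
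for $N'\in\ind\Lambda$, a map $N'\to N$ lifts to $E_N$ exactly when it is not an
isomorphism. If $N$ is not projective, this is the almost split sequence ending at
$N$. If $N$ is projective, take $E_N=\rad N$ and $\tau N=0$. See
\cite[Theorem IV.3.1 and Proposition IV.3.5]{ASS}. Since $\End N$ is local with
residue field $\bC$, applying $\Hom(N',-)$ gives
\begin{equation}\label{eq:AR}
\hom(N',N)+\hom(N',\tau N)-\hom(N',E_N)=\delta_{N,N'}.
\end{equation}

\subsection{The category $K_\Lambda$}
Let $K_\Lambda$ be the category of complexes of projectives
$X=(X^{-1}\xrightarrow{\partial_X}X^0)$, with morphisms taken up to homotopy. Such
a complex is the direct sum of a minimal presentation of
$H^0X=\operatorname{coker}\partial_X$, a complex $P\to0$, and a contractible
complex. Identifying a module with its minimal presentation, we therefore have
\[
\ind K_\Lambda=\ind\Lambda\sqcup\{\Sigma P_1,\dots,\Sigma P_n\},
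\qquad \Sigma P_i=(P_i\to0).
\]
The $g$-vector $g(X)\in\bZ^n$ is defined by
$g(X)_i=\hom(X^0,S_i)-\hom(X^{-1},S_i)$. For a module $L$, put
\[
h(X,L)=\hom(H^0X,L),\qquad
e(X,L)=\dim\operatorname{coker}\bigl(\Hom(X^0,L)\to\Hom(X^{-1},L)\bigr).
\]
These quantities are additive on direct sums and vanish for contractible $X$. The
map in the definition of $e(X,L)$ has kernel $\Hom(H^0X,L)$, so
$\langle g(X),d(L)\rangle=h(X,L)-e(X,L)$. Hence, for a submodule $L\subseteq M$,
\begin{equation}\label{eq:slack}
h(X,M)-\langle g(X),d(L)\rangle=\bigl(h(X,M)-h(X,L)\bigr)+e(X,L),
\end{equation}
and both summands on the right are non-negative.

\subsection{The $g$-vector fan}
A subset $\cT\subseteq\ind K_\Lambda$ is \emph{rigid} if $\Hom(X,\Sigma Y)=0$, in
the homotopy category, for all $X,Y\in\cT$, including $X=Y$. The
\emph{$g$-vector fan} consists of the cones spanned by $\{g(X)\mid X\in\cT\}$, for
$\cT$ rigid.

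By definition, $\Hom(X,\Sigma Y)$ is the space of maps $X^{-1}\to Y^0$ modulo
those of the form $b\,\partial_X+\partial_Y c$. As $X^{-1}$ and $X^0$ are
projective, this is the space of maps $X^{-1}\to H^0Y$ modulo those that factor
through $\partial_X$. Thus
\begin{equation}\label{eq:rigid}
\hom(X,\Sigma Y)=e(X,H^0Y).
\end{equation}

\subsection{$F$-polynomials and $\hF$-polynomials}
Let $\Gr_\bd(M)$ be the variety of submodules of $M$ with dimension vector $\bd$,
and let $\chi$ denote the Euler characteristic. Define
\[
F_M=\sum_\bd\chi(\Gr_\bd(M))\,y^\bd,\qquad
\hF_M=\sum_\bd\chi(\Gr_\bd(M))\prod_{X\in\ind K_\Lambda}
u_X^{\,h(X,M)-\langle g(X),\bd\rangle}.
\]
By \eqref{eq:slack}, $\hF_M$ lies in the polynomial ring
$\bC[u]=\bC[u_X\mid X\in\ind K_\Lambda]$. The polynomial $F_M$ has constant term
$1$. We also have $F_{M\oplus N}=F_MF_N$ \cite[Proposition 3.2]{DWZ}. Indeed, the
$\bC^*$-action that scales $N$ fixes exactly the submodules $L\oplus L'$ with
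$L\subseteq M$ and $L'\subseteq N$, and passing to the fixed locus preserves $\chi$.

Let $\tI_\Lambda\subseteq\bC[u]$ be the ideal generated by the $\hF_M-1$ for
$M\in\ind\Lambda$. Put
\[
\tR_\Lambda=\bC[u]/\tI_\Lambda,\qquad
R_\Lambda=\bC[u^{\pm1}]/\tI_\Lambda\bC[u^{\pm1}],\qquad
\tM_\Lambda=\Spec\tR_\Lambda,\qquad \cM_\Lambda=\Spec R_\Lambda.
\]
Finally, the rational functions of \cite{AFPST} are
\begin{equation}\label{eq:v}
v_N=\frac{F_{E_N}}{F_NF_{\tau N}}\quad(N\in\ind\Lambda),\qquad
v_{\Sigma P_i}=y_i\,\frac{F_{I_i/S_i}}{F_{I_i}}.
\end{equation}

\section{Geometry of $\cM_\Lambda$}

In this section, we choose coordinates in which the equations solve themselves.
For $1\le i\le n$ and any module $M$, consider the Laurent monomials
\[
y_i=\prod_{X\in\ind K_\Lambda}u_X^{-g(X)_i},\qquad
t_M=\prod_{X\in\ind K_\Lambda}u_X^{h(X,M)}.
\]
The next lemma shows that these $y_i$ are algebraically independent, so we may
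identify them with the variables of the $F$-polynomials. Note that
$t_{M\oplus N}=t_Mt_N$. The definition of $\hF_M$ now reads
\begin{equation}\label{eq:factor}
\hF_M=t_M\,F_M(y).
\end{equation}

\begin{lemma}\label{lem:coords}
For $N\in\ind\Lambda$ and $1\le i\le n$, we have
\begin{equation}\label{eq:inverse}
u_N=\frac{t_N\,t_{\tau N}}{t_{E_N}},\qquad
u_{\Sigma P_i}=y_i\,\frac{t_{I_i}}{t_{I_i/S_i}}.
\end{equation}
The $y_i$ and the $t_M$ with $M\in\ind\Lambda$ form a basis of the group of
Laurent monomials in the $u_X$.
\end{lemma}

\begin{proof}
The first formula is \eqref{eq:AR}, because no $u_{\Sigma P_j}$ occurs in any
$t_M$. On the right of the second formula, $u_{\Sigma P_j}$ has exponent
$\delta_{ij}$. For $N\in\ind\Lambda$, the exponent of $u_N$ there is
\[
-g(N)_i+\hom(N,I_i)-\hom(N,I_i/S_i).
\]
Minimality of the presentation gives $g(N)_i=\hom(N,S_i)-\dim\Ext^1(N,S_i)$. So
this exponent is zero, by the exact sequence
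\[
0\to\Hom(N,S_i)\to\Hom(N,I_i)\to\Hom(N,I_i/S_i)\to\Ext^1(N,S_i)\to0.
\]
By \eqref{eq:inverse}, the $y_i$ and $t_M$ generate the group of Laurent
monomials. Their number, $n+|\ind\Lambda|$, is its rank, so they are a basis.
\end{proof}

We can therefore define a homomorphism
\[
\Phi:\bC[u^{\pm1}]=\bC[y_i^{\pm1},t_M^{\pm1}]\longrightarrow\bC(y_1,\dots,y_n),
\qquad y_i\mapsto y_i,\quad t_M\mapsto 1/F_M\quad(M\in\ind\Lambda).
\]
By multiplicativity, $\Phi(t_M)=1/F_M$ for every module $M$. So \eqref{eq:factor}
and \eqref{eq:inverse} give
\begin{equation}\label{eq:Phi}
\Phi(\hF_M)=1,\qquad \Phi(u_X)=v_X.
\end{equation}
The defining relations of $R_\Lambda$ are $t_MF_M(y)=1$. Hence $\Phi$ induces an
isomorphism
\begin{equation}\label{eq:open}
R_\Lambda\cong\bC[y_1^{\pm1},\dots,y_n^{\pm1},F^{-1}],\qquad
F=\prod_{M\in\ind\Lambda}F_M.
\end{equation}

\section{Geometry of $\tM_\Lambda$}

In this section, we prove the two main statements. Let
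$G=\bigoplus_{M\in\ind\Lambda}M$ and $t=t_G=\prod_{M\in\ind\Lambda}t_M$, so that
$F=F_G$. For $X\in K_\Lambda$ and $\bd\in\bR^n$, put
\[
s_X(\bd)=h(X,G)-\langle g(X),\bd\rangle,\qquad
\Delta=\{\bd\in\bR^n\mid s_X(\bd)\ge0\text{ for all }X\in\ind K_\Lambda\}.
\]
The exponent of $u_X$ in $t^ky^\bd$ is $k\,h(X,G)-\langle g(X),\bd\rangle$.
Distinct $\bd$ give distinct monomials, by Lemma~\ref{lem:coords}. So, for $k\ge1$
and a Laurent polynomial $p(y)$,
\begin{equation}\label{eq:support}
t^kp(y)\in\bC[u]\iff\text{all exponent vectors of $p$ lie in }k\Delta.
\end{equation}
Write $V_k$ for the space of such $p$.

\subsection{The coordinate ring}

\begin{theorem}\label{thm:ring}
The substitution $u_X\mapsto v_X$ induces an isomorphism
\[
\tR_\Lambda\;\xrightarrow{\ \sim\ }\;\bC[v_X\mid X\in\ind K_\Lambda]
=\{\,p/F^k\mid k\ge1,\ p\in V_k\,\}.
\]
In particular, $\tI_\Lambda$ is prime, and $\tM_\Lambda$ is an irreducible variety
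of dimension $n$.
\end{theorem}

\begin{proof}
By \eqref{eq:Phi}, the substitution is the restriction of $\Phi$ to $\bC[u]$, and
it kills $\tI_\Lambda$.

Let $f\in\bC[u]$. By Lemma~\ref{lem:coords}, each monomial of $f$ can be written
as $y^\bd\prod_{M\in\ind\Lambda}t_M^{a_M}$ with integer exponents. Choose $k\ge1$
at least as large as every $a_M$ that occurs in $f$, and multiply each such
monomial by the polynomial $\prod_M\hF_M^{\,k-a_M}$. The result is still in
$\bC[u]$, and its class modulo $\tI_\Lambda$ is unchanged. By \eqref{eq:factor},
it equals $t^k$ times a Laurent polynomial in $y$. Adding up the terms and using
\eqref{eq:support}, we obtain
\[
f\equiv t^kp(y)\pmod{\tI_\Lambda}\qquad\text{for some }p\in V_k.
\]
Hence $\Phi(f)=p/F^k$. If $\Phi(f)=0$, then $p=0$, and so $f\in\tI_\Lambda$.
Conversely, for any $p\in V_k$, the fraction $p/F^k$ is the image of
$t^kp\in\bC[u]$. This determines both the kernel and the image. The dimension is
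$n$ because the domain $\tR_\Lambda$ has \eqref{eq:open} as a localization.
\end{proof}

\subsection{The polytope $\Delta$}
For $\bd\in\Delta$, let $Z(\bd)=\{X\in\ind K_\Lambda\mid s_X(\bd)=0\}$. The outer
normal cone of $\Delta$ at $\bd$ is spanned by the $g(X)$ with $X\in Z(\bd)$. The
next two lemmas compare these sets with the rigid sets.

\begin{lemma}\label{lem:tight}
For every $\bd\in\Delta$, the set $Z(\bd)$ is rigid.
\end{lemma}

\begin{proof}
Suppose that $X,Y\in\ind K_\Lambda$ and $\Hom(X,\Sigma Y)\ne0$. Let
$q:Y^0\to H^0Y$ be the projection. By \eqref{eq:rigid} and the projectivity of
$X^{-1}$, there is a map $f:X^{-1}\to Y^0$ such that $qf$ does not factor through
$\partial_X$. Form the extension
\[
W=\Bigl(Y^{-1}\oplus X^{-1}
\xrightarrow{\left(\begin{smallmatrix}\partial_Y&f\\0&\partial_X\end{smallmatrix}\right)}
Y^0\oplus X^0\Bigr),\qquad g(W)=g(X)+g(Y).
\]
A map $H^0W\to M$ is a pair of maps $a:Y^0\to M$ and $b:X^0\to M$ with
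$a\partial_Y=0$ and $af+b\partial_X=0$. Sending $(a,b)$ to $a$ gives an exact
sequence
\[
0\to\Hom(H^0X,M)\to\Hom(H^0W,M)\to\Hom(H^0Y,M).
\]
So $h(W,M)\le h(X,M)+h(Y,M)$ for all $M$. The inequality is strict for $M=H^0Y$,
since no pair has $a=q$. As $H^0Y$ is a summand of $G$, it is also strict for
$M=G$. Therefore
\[
s_X(\bd)+s_Y(\bd)>s_W(\bd)\ge0,
\]
where the last step follows by decomposing $W$ into indecomposables. Thus $X$ and
$Y$ cannot both lie in $Z(\bd)$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $\cT$ be rigid. For a module $M$, let $M_\cT\subseteq M$ be the sum of the
images of all maps $H^0X\to M$ with $X\in\cT$. Then:
\begin{enumerate}
\item $h(X,M)=\langle g(X),d(M_\cT)\rangle$ for all $X\in\cT$;
\item $M_\cT$ is the only submodule of $M$ with its dimension vector;
\item the vectors $g(X)$, for $X\in\cT$, form part of a basis of $\bZ^n$.
\end{enumerate}
\end{lemma}

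\begin{proof}
(1) Let $X\in\cT$. By construction, $h(X,M_\cT)=h(X,M)$. The module $M_\cT$ is a
quotient of a direct sum of modules $H^0Y$ with $Y\in\cT$, and $e(X,H^0Y)=0$ by
\eqref{eq:rigid}. The vanishing of $e(X,-)$ passes to quotients, because $X^{-1}$
is projective. So $e(X,M_\cT)=0$, and \eqref{eq:slack} gives the claim.

(2) Suppose that $L\subseteq M$ and $d(L)=d(M_\cT)$. By (1) and \eqref{eq:slack},
$h(X,L)=h(X,M)$ for all $X\in\cT$. So every map $H^0X\to M$ lands in $L$. Hence
$M_\cT\subseteq L$, and the two have the same dimension.

(3) For $Y\in\cT$, use Lemma~\ref{lem:coords} to write
$u_Y=y^\bc\prod_Mt_M^{a_M}$. Comparing the exponents of $u_X$ for $X\in\cT$, and
using (1), we get
\[
\delta_{X,Y}=\sum_Ma_M\,h(X,M)-\langle g(X),\bc\rangle
=\Bigl\langle g(X),\ \sum_Ma_M\,d(M_\cT)-\bc\Bigr\rangle.
\]
So the $g(X)$ admit a dual family of integer vectors, which proves (3).
\end{proof}

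\begin{proposition}\label{prop:polytope}
The set $\Delta$ is the Newton polytope of $F$. It has dimension $n$, and its
outer normal fan is the $g$-vector fan, which is unimodular.
\end{proposition}

\begin{proof}
The inequalities for $\Sigma P_i$ and $P_i$ say that $0\le d_i\le d(G)_i$, so
$\Delta$ is bounded. By \eqref{eq:slack}, $\Delta$ contains $d(L)$ for every
submodule $L\subseteq G$. It therefore contains all exponent vectors of $F$. It
also contains $0$ and the $d(S_i)$, so it has dimension $n$.

Let $\bd$ be a vertex, and put $\cT=Z(\bd)$. This set is rigid by
Lemma~\ref{lem:tight}. The equations $s_X=0$, for $X\in\cT$, have $\bd$ as their
only solution. So $\bd=d(G_\cT)$ by Lemma~\ref{lem:trace}(1), and $\Gr_\bd(G)$ is
a point by Lemma~\ref{lem:trace}(2). Thus $y^\bd$ has coefficient $1$ in $F$, and
$\Delta$ is the Newton polytope of $F$.

By Lemma~\ref{lem:tight}, every normal cone of $\Delta$ belongs to the $g$-vector
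fan. Conversely, a rigid set $\cT$ is contained in $Z(d(G_\cT))$, by
Lemma~\ref{lem:trace}(1). The $g$-vectors of this larger rigid set are part of a
basis of $\bZ^n$, by Lemma~\ref{lem:trace}(3). So the cone of $\cT$ is unimodular
and is a face of a normal cone. It is therefore a normal cone itself.
\end{proof}

\subsection{The toric embedding}
For a full-dimensional lattice polytope $Q\subset\bR^n$, the toric variety of its
normal fan is
\[
\Proj\ \bigoplus_{k\ge0}\ \operatorname{span}_\bC
\{t^ky^\bd\mid \bd\in kQ\cap\bZ^n\},
\]
where the grading is by $k$. Its dense torus is $\Spec\bC[y^{\pm1}]$
\cite[Theorem 7.1.13]{CLS}. As in \cite{AFPST}, we label cones by outer normals;
the opposite sign convention gives an isomorphic variety. A Laurent polynomial $p$
with Newton polytope $Q$ defines an element $tp$ of degree one, and ``$p\neq0$''
means the open set where $tp$ does not vanish.

\begin{theorem}\label{thm:toric}
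The scheme $\tM_\Lambda$ is isomorphic to the affine open subset $F\ne0$ of the
smooth projective toric variety $X_\Lambda$ of the $g$-vector fan. Under this
isomorphism, $\cM_\Lambda$ is the intersection of that subset with the dense torus.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:polytope}, $X_\Lambda$ is smooth and equals $\Proj A$,
where $A=\bC\oplus\bigoplus_{k\ge1}t^kV_k$. The open set $F\neq0$ is the spectrum
of the degree zero part of $A[(tF)^{-1}]$. This ring is
$\{p/F^k\mid k\ge1,\ p\in V_k\}$, which is $\tR_\Lambda$ by
Theorem~\ref{thm:ring}. The intersection with the torus has coordinate ring
$\bC[y^{\pm1},F^{-1}]$, which is $R_\Lambda$ by \eqref{eq:open}. Both
identifications are induced by $\Phi$, so they are compatible.
\end{proof}

\section{Small Examples}

\subsection{$A_2$ path algebra}
The indecomposable modules are $P_1$, $P_2$ and $S_2$, with $g(S_2)=(-1,1)$. The
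new coordinates are
\[
y_1=\frac{u_{S_2}u_{\Sigma P_1}}{u_{P_1}},\quad
y_2=\frac{u_{\Sigma P_2}}{u_{P_2}u_{S_2}},\quad
t_{P_1}=u_{P_1},\quad t_{P_2}=u_{P_1}u_{P_2},\quad t_{S_2}=u_{P_2}u_{S_2},
\]
and the three equations become
\[
t_{P_1}(1+y_1)=t_{P_2}(1+y_1+y_1y_2)=t_{S_2}(1+y_2)=1.
\]
Here $t=u_{P_1}^2u_{P_2}^2u_{S_2}$. So $\Delta$ is the pentagon
$0\le d_1\le2$, $0\le d_2\le2$, $d_2-d_1\le1$. This is the Newton polygon of
$F=(1+y_1)(1+y_1+y_1y_2)(1+y_2)$.

\subsection{A loop with $x^2=0$}
Let $\Lambda=\bC[x]/(x^2)$, with simple module $S$. Write $a=u_\Lambda$, $b=u_S$
and $c=u_{\Sigma\Lambda}$. Then $y=c/a$, $t_S=ab$ and $t_\Lambda=a^2b$, and the
equations are
\[
b(a+c)=1,\qquad b(a^2+ac+c^2)=1.
\]
We find $\Delta=[0,3]$. The non-rigid object $S$ contributes the inequality
$2\ge0$, which is never an equality, as Lemma~\ref{lem:tight} predicts.
Homogenizing $b=t_S^2/t_\Lambda$ with $k=2$ gives
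\[
b\equiv b\,\hF_\Lambda^{\,3}=t^2(1+y+y^2)^3,\qquad\text{so}\qquad
v_S=\frac{(1+y+y^2)^3}{F^2}=\frac{1+y+y^2}{(1+y)^2}.
\]
The variety $\tM_\Lambda$ is $\mathbb P^1$ minus the three roots of
$F=(1+y)(1+y+y^2)$.

\end{document}
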